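\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\calP}{\mathcal P}
\newcommand{\calL}{\mathcal L}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\HH}{\mathrm H^2}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Minimax and Polynomial Time Estimation in the\\ Popularity Adjusted Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper studies estimation of the probability matrix of a Popularity Adjusted Block Model with $n$ nodes, $K$ communities and connection probabilities at most $\tau$. We show that the minimax squared Frobenius risk is of order $\min(\tau nK,\tau^2n^2)$ for all $n$, $K$ and $\tau$, and that it is attained without knowledge of $K$ or $\tau$. This improves the bounds of Noroozi, Rimal and Pensky. We then ask whether this rate is computationally attainable. Let $\kappa$ bound the ratio of the largest row average of the matrix to its smallest entry. If that entry is at least $n^{-1}\ln n$, a polynomial time estimator has risk $O(\sqrt\kappa\,\tau nK)$, whereas the spectral bound is $O(\tau nK^2)$. No separation or balance of the communities is assumed. For $\kappa$ up to a small power of $K$ and $n\ge K^3$, we prove that the factor $\sqrt\kappa$ is unavoidable for low-degree polynomial estimators.

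\vspace{2mm}\noindent{\bf AMS Subject Classification}: Primary: 62C20, 62H30. Secondary: 05C80, 68Q17.
\end{abstract}

\section{Introduction}

Block models describe a network through a partition of its nodes into communities. The data are a symmetric adjacency matrix $A\in\{0,1\}^{n\times n}$ with independent entries
\begin{equation}\label{eq:data}
A_{ij}\sim\mathrm{Bernoulli}(P_{ij}),\qquad 1\le i\le j\le n,
\end{equation}
and node $i$ has an unobserved label $c_i\in\{1,\dots,K\}$. In the Stochastic Block Model (SBM), $P_{ij}$ depends only on $(c_i,c_j)$. The degree corrected model adds one weight per node. The Popularity Adjusted Block Model (PABM) of Sengupta and Chen \cite{SC} contains both. It gives each node one weight per community:
\begin{equation}\label{eq:pabm}
P_{ij}=V_{i,c_j}V_{j,c_i},\qquad V\in[0,\infty)^{n\times K}.
\end{equation}

Noroozi, Rimal and Pensky \cite{NRP} observed that $P$ consists of $K^2$ rank one blocks, and fitted these blocks by penalized least squares. Their main result \cite[Theorem 1]{NRP} allows $K$ to be unknown and gives
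\begin{equation}\label{eq:old}
\EE\|\hat P-P\|_F^2\lesssim nK+K^2\ln n+n\ln K .
\end{equation}
If $\max P_{ij}\le\tau$, $K$ is known and all communities are large enough, their Theorem 2 gives the bound $\tau nK+K^2+n\ln K$. The sequel \cite{NPR} exploits exact zeros of $V$, but its bound also contains the term $n\ln K$. Later work on the PABM \cite{KTT,YLLX,DLGT} concentrates on recovery of the labels, under conditions that make them identifiable.

Two problems remain. First, for $K\ge2$ the above bounds are at least of order $n$, so they exceed the error of the zero matrix once $\tau\ll n^{-1/2}$. Optimal rates are known for the sparse SBM \cite{GLMZ,KTV}, but we know of no counterpart for the PABM. Second, these estimators search over all partitions. Singular value thresholding \cite{Ch,Xu} is tractable, but $P$ can have rank $K^2$, and the resulting bound is $\tau nK^2$.

The present paper solves the first problem completely. The minimax risk is of order $\min(\tau nK,\tau^2n^2)$, and one estimator attains it for all $K$ and $\tau$, with no condition on community sizes.

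For the second problem, the natural conjecture is that the same rate is attainable in polynomial time. We prove this for networks of bounded heterogeneity, and we show that in general it fails for low-degree polynomials. Specifically, let $\kappa$ bound the ratio of the largest row average of $P$ to its smallest entry. Our polynomial time estimator has risk $O(\sqrt\kappa\,\tau nK)$. In the range described in Theorem~\ref{th:low}, every polynomial estimator of degree $D$ has risk at least of order $\sqrt\kappa\,\tau nK/D$. For an arbitrary PABM with $n\tau\ge\ln n$, the same polynomial time estimator has risk $o(\tau^2n^2)$ as soon as $n\tau/K\to\infty$. This condition is necessary for any estimator, while the spectral bound requires $n\tau/K^2\to\infty$.

Section~\ref{sec:minimax} treats the minimax rate, Section~\ref{sec:poly} treats computation, and Section~\ref{sec:proofs} contains all proofs.

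\section{Estimation at the minimax rate}\label{sec:minimax}

\subsection{Notation}

Throughout, $n\ge2$, $1\le K\le n$, $0<\tau\le1$ and $[m]=\{1,\dots,m\}$. The symbols $\lesssim$, $\gtrsim$ and $C$ refer to absolute constants. The Frobenius, spectral and nuclear norms are $\|\cdot\|_F$, $\|\cdot\|_{op}$ and $\|\cdot\|_*$. Sums over $i,j$ run over all ordered pairs. Put $\kl(x,y)=x\ln(x/y)-x+y$, with $0\ln0=0$. For nonnegative matrices let
\[
\KL(B,Q)=\sum_{i,j}\kl(B_{ij},Q_{ij}),\qquad \HH(B,Q)=\sum_{i,j}\big(\sqrt{B_{ij}}-\sqrt{Q_{ij}}\big)^2 .
\]
Writing $B\wedge\theta$ for the entrywise minimum, one has
\begin{equation}\label{eq:compare}
\HH(B,Q)\le\KL(B,Q),\qquad \|B\wedge\theta-Q\wedge\theta\|_F^2\le4\theta\,\HH(B,Q).
\end{equation}

Let $\calP(K,\tau)$ be the set of matrices \eqref{eq:pabm} with entries at most $\tau$. Empty communities are allowed. For such a matrix we can and do take $V_{il}\le\sqrt\tau$, by rescaling the two factors of each block so that their largest entries agree.

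\subsection{Optimization procedure}

For labels $c\in[L]^n$ and a symmetric nonnegative matrix $B$, define
\[
B_{i\to l}=\sum_{j:\,c_j=l}B_{ij},\qquad B^{(k,l)}=\sum_{i:\,c_i=k}B_{i\to l},\qquad
(\Pi_cB)_{ij}=\frac{B_{i\to c_j}B_{j\to c_i}}{B^{(c_i,c_j)}},
\]
where $0/0=0$. Let $\ell(Q)=\sum_{i,j}(A_{ij}\ln Q_{ij}-Q_{ij})$ be the Poisson log-likelihood. Up to a term free of $c$, $\ell(\Pi_cA)$ is the likelihood modularity of \cite{SC}. We penalize it:
\begin{equation}\label{eq:opt}
(\hat c,\hat K)\in\operatorname*{argmax}_{L\in[n],\ c\in[L]^n}\{\ell(\Pi_cA)-40\,nL\},\qquad \bar P=\Pi_{\hat c}A .
\end{equation}

Some entries of $\bar P$ may be far above $\tau$, so we truncate it at a level read from the data. Let $\mathcal S_L$ be the family of nonempty sets
\[
S=\{(i,j):X_{i,c_j}=Y_{j,c_i}=1\},\qquad X,Y\in\{0,1\}^{n\times L},\quad c\in[L]^n,
\]
and write $A(S)=\sum_{(i,j)\in S}A_{ij}$. Define
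\begin{equation}\label{eq:scan}
\hat\theta=\max_{L\in[n]}\ \max_{S\in\mathcal S_L}\frac{(A(S)-8nL)_+}{|S|},\qquad \hat P=\bar P\wedge\min(16\hat\theta,1).
\end{equation}
The construction uses neither $K$ nor $\tau$.

\subsection{The estimation errors and their optimality}

\begin{thm}\label{th:upper}
For every $P\in\calP(K,\tau)$ and $t>0$,
\begin{equation}\label{eq:hell}
\PP\{\HH(\bar P,P)\le80\,nK+40\,t\}\ge1-e^{-t}.
\end{equation}
Moreover, the bound
\begin{equation}\label{eq:frob}
\|\hat P-P\|_F^2\le C\min(\tau nK,\ \tau^2n^2)
\end{equation}
holds with probability at least $1-2e^{-n}$, and also in expectation.
\end{thm}

\begin{thm}\label{th:minimax}
For all $n$, $K$ and $\tau$, every estimator $f$ satisfies
\[
\sup_{P\in\calP(K,\tau)}\EE\|f(A)-P\|_F^2\gtrsim\min(\tau nK,\ \tau^2n^2).
\]
This remains true if $P$ is restricted to have entries in $[\tau/16,9\tau/16]$.
\end{thm}

Thus Theorem~\ref{th:upper} gains a factor $\tau$ over \eqref{eq:old}, and no further gain is possible. In particular, the cost $n\ln K$ of the unknown labels is also multiplied by $\tau$.

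\section{Estimation in polynomial time}\label{sec:poly}

\subsection{Convex relaxation}

Although $P$ may have rank $K^2$, its entrywise logarithm has rank at most $2K$. Indeed, if $V$ is positive and $Z\in\{0,1\}^{n\times K}$ is the membership matrix, then
\begin{equation}\label{eq:logrank}
\ln P=(\ln V)Z^T+Z(\ln V)^T .
\end{equation}
This suggests a nuclear norm penalty on the logarithmic scale, as used for other models in \cite{CX,La,WLZ}. With the Poisson loss alone, the standard argument loses a factor $\kappa$. We add an exponential loss, similar in spirit to interaction screening \cite{VMLC}. Its gradient has entries of variance at most one, and its curvature is at least of order $\sqrt{P_{ij}}$ rather than $P_{ij}$.

Let $\mathcal G$ consist of the powers of two in $[(4n)^{-1}\ln n,\,1]$, and let $C_0$ be a large absolute constant. From an adjacency matrix $Y$ we compute three families of symmetric matrices $Q$. Exponentials are taken entrywise.
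\begin{itemize}
\item[(I)] For $\eta,\rho\in\mathcal G$, take $Q=e^{\Theta}$, where $\Theta$ has entries in $[\ln\eta,0]$ and minimizes
\[
\sum_{i,j}\Big[2Y_{ij}e^{-\Theta_{ij}/2}+2e^{\Theta_{ij}/2}+\rho^{-1/2}\big(e^{\Theta_{ij}}-Y_{ij}\Theta_{ij}\big)\Big]+C_0\sqrt n\,\|\Theta\|_* .
\]
\item[(II)] For $\theta\in\mathcal G$, take $Q=\theta e^{\Theta}$, where $\Theta$ has entries in $[-\ln n,0]$ and minimizes
\[
\sum_{i,j}\big(\theta e^{\Theta_{ij}}-Y_{ij}\Theta_{ij}\big)+C_0\sqrt{n\theta}\,\|\Theta\|_* .
\]
\item[(III)] For $0\le r\le n$, take a best approximation $Q$ of $Y$ of rank at most $r$.
\end{itemize}
The programs need only be solved up to an additive error of one. They are convex, with diameters and Lipschitz constants polynomial in $n$, so the projected subgradient method does this in polynomial time. The \emph{candidates} of $Y$ are all the matrices $2Q$, clipped entrywise to $[0,\theta']$ for some $\theta'\in\mathcal G$.

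We select a candidate by splitting the pairs, as in \cite{GLMZ}. Assign each pair $i\le j$ independently to one of two folds, with equal probabilities. For each fold, let $Y$ keep the edges of $A$ in that fold and be zero elsewhere. Choose the candidate of $Y$ that is closest to $A$ in least squares on the other fold, and use it as the estimate on that other fold. Denote the resulting symmetric matrix by $\tilde P$. It depends on no unknown parameter.

\subsection{Accuracy of the relaxation}

For $\kappa\ge1$ define
\[
\calP(K,\tau,\kappa)=\Big\{P\in\calP(K,\tau):\ \min_{i,j}P_{ij}\ge\frac{\ln n}{n},\quad \max_i\frac1n\sum_jP_{ij}\le\kappa\min_{i,j}P_{ij}\Big\}.
\]
The second condition is weaker than $\max P_{ij}\le\kappa\min P_{ij}$.

\begin{thm}\label{th:poly}
For every $P\in\calP(K,\tau,\kappa)$,
\begin{equation}\label{eq:polyA}
\EE\|\tilde P-P\|_F^2\le C\min\big(\sqrt\kappa\,\tau nK,\ \tau^2n^2\big).
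\end{equation}
If $n\tau\ge\max(K,\ln n)$, then for every $P\in\calP(K,\tau)$,
\begin{equation}\label{eq:polyB}
\EE\|\tilde P-P\|_F^2\le C\min\Big(\tau nK^2,\ \ \tau^2n^2\sqrt{\frac K{n\tau}}\,\ln\frac{en\tau}K\Big).
\end{equation}
\end{thm}

For bounded $\kappa$, \eqref{eq:polyA} is the minimax rate, whatever the number and sizes of the communities. The labels need not be identifiable, and $\tilde P$ does not estimate them.

\subsection{The factor $\sqrt\kappa$ is necessary for low-degree estimators}

An estimator has \emph{degree at most $D$} if each of its entries is a polynomial of degree at most $D$ in the entries of $A$. Polylogarithmic degree is a common model of efficient estimation \cite{SW,LG}.

\begin{thm}\label{th:low}
There is an absolute constant $C_1$ with the following property. Let
\[
C_1\ln^2n\le\kappa\le K^{1/C_1},\qquad n\ge K^3,\qquad n^{-1/2}\le\tau\le1 .
\]
Then, for every $D\ge1$, every estimator $f$ of degree at most $D$ satisfies
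\[
\sup_{P\in\calP(K,\tau,\kappa)}\EE\|f(A)-P\|_F^2\gtrsim\frac{\sqrt\kappa\,\tau nK}{D}.
\]
\end{thm}

This matches \eqref{eq:polyA} up to the factor $D$. Taking $\kappa=K^{1/C_1}$ and $a=1/(4C_1)$, we see that estimators of degree at most $K^a$ have worst case risk $\gtrsim\tau nK^{1+a}$ over $\calP(K,\tau)$, while $\hat P$ has risk $\lesssim\tau nK$.

The closest earlier result is that of Luo and Gao \cite{LG}, who proved the lower bound $nK/D^4$ for the SBM with $2\le K\le\sqrt n$. That bound is below the minimax risk of the dense PABM, so it gives no gap here. Our proof builds on the cumulant method of Schramm and Wein \cite{SW}, and uses orthogonal expansions in latent variables, as do Sohn and Wein \cite{SoW}.

\begin{rem}{\rm {\bf (What is not proved.)}
Theorem~\ref{th:low} is an unconditional statement about polynomials. For general polynomial time algorithms it is only evidence, since the general low-degree conjecture has counterexamples \cite{Mao}. The constant $C_1$ is large. Without a bound on $\kappa$, we do not determine the best power of $K$ between $K^{1+a}$ and $K^2$.}
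\end{rem}

\begin{thebibliography}{99}\small
\bibitem{BvH} A. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44, 2016.
\bibitem{BC} A. Barron and T. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1991.
\bibitem{CX} Y. Cao and Y. Xie. Poisson matrix recovery and completion. arXiv:1504.05229.
\bibitem{Ch} S. Chatterjee. Matrix estimation by universal singular value thresholding. \emph{Ann. Statist.} 43, 2015.
\bibitem{DLGT} M. Dreveton, E. S. Liu, M. Grossglauser and P. Thiran. Optimal graph clustering without edge density signals. arXiv:2510.21669.
\bibitem{GLMZ} C. Gao, Y. Lu, Z. Ma and H. Zhou. Optimal estimation and completion of matrices with biclustering structures. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{KTV} O. Klopp, A. Tsybakov and N. Verzelen. Oracle inequalities for network models and sparse graphon estimation. \emph{Ann. Statist.} 45, 2017.
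\bibitem{KTT} J. Koo, M. Tang and M. Trosset. Popularity adjusted block models are generalized random dot product graphs. arXiv:2109.04010.
\bibitem{La} J. Lafond. Low rank matrix completion with exponential family noise. arXiv:1502.06919.
\bibitem{LG} Y. Luo and C. Gao. Computational lower bounds for graphon estimation via low-degree polynomials. arXiv:2308.15728.
\bibitem{Mao} S. Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318.
\bibitem{NW} S. Negahban and M. Wainwright. Estimation of (near) low-rank matrices with noise and high-dimensional scaling. \emph{Ann. Statist.} 39, 2011.
\bibitem{NPR} M. Noroozi, M. Pensky and R. Rimal. Sparse popularity adjusted stochastic block model. \emph{J. Mach. Learn. Res.} 22, 2021.
\bibitem{NRP} M. Noroozi, R. Rimal and M. Pensky. Estimation and clustering in popularity adjusted stochastic block model. arXiv:1902.00431.
\bibitem{SW} T. Schramm and A. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50, 2022.
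\bibitem{SC} S. Sengupta and Y. Chen. A block model for node popularity in networks with community structure. \emph{J. R. Stat. Soc. B} 80, 2018.
\bibitem{SoW} Y. Sohn and A. Wein. Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407.
\bibitem{VMLC} M. Vuffray, S. Misra, A. Lokhov and M. Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models. \emph{NeurIPS}, 2016.
\bibitem{WLZ} Y.-J. Wu, E. Levina and J. Zhu. Generalized linear models with low rank effects for network data. arXiv:1705.06772.
\bibitem{Xu} J. Xu. Rates of convergence of spectral methods for graphon estimation. \emph{ICML}, 2018.
\bibitem{YLLX} Q. Yuan, B. Liu, D. Li and L. Xue. Strongly consistent community detection in popularity adjusted block models. arXiv:2506.07224.
\end{thebibliography}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:upper}}

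{\bf Overview.} For fixed labels, $\Pi_cA$ depends on $nL$ counts, and each count contributes $O(1)$ to the error. The bias of wrong labels is controlled by a root of the likelihood ratio, as in \cite{BC}. We then show that the truncation level is $O(\tau)$ and that little of $P$ lies above it.

\medskip\noindent{\bf Hellinger bound.}
If $Q$ has the form \eqref{eq:pabm} with labels $c\in[L]^n$ and weights $V$, then $\sum B_{ij}\ln Q_{ij}=2\sum_{i,l}B_{i\to l}\ln V_{il}$ for symmetric $B\geq0$. The matrix $\Pi_cB$ has this form, with $V_{il}=B_{i\to l}/\sqrt{B^{(c_i,l)}}$, and has the same sums $B_{i\to l}$ as $B$. Hence
\begin{gather}
\ell(\Pi_cA)-\ell(Q)=\KL(\Pi_cA,Q)\ge0,\label{eq:pyth}\\
U_c:=\KL(\Pi_cA,\Pi_cP)=2\sum_{i,l}\kl(A_{i\to l},P_{i\to l})-\sum_{k,l}\kl(A^{(k,l)},P^{(k,l)}).\nonumber
\end{gather}
Split each $A_{i\to l}$ into the parts with $j\ge i$ and $j<i$. Since $\kl$ is nonnegative and subadditive, $U_c\le2(U^++U^-)$, where each of $U^\pm$ is a sum of $nL$ independent terms of the kind in Lemma~\ref{lem:mgf}(b). By the Cauchy--Schwarz inequality, $\EE e^{U_c/8}\le3^{nL}$.

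Next, let $U'_c=\ell(\Pi_cP)-\ell(P)+\HH(\Pi_cP,P)$. Lemma~\ref{lem:mgf}(a), with $G=\frac12\ln(\Pi_cP/P)$ on the support of $P$, gives $\EE e^{U'_c/4}\le1$. By \eqref{eq:pyth}, \eqref{eq:compare} and the triangle inequality,
\begin{equation}\label{eq:basic}
\ell(\Pi_cA)-\ell(P)+\tfrac12\HH(\Pi_cA,P)\le2U_c+U'_c .
\end{equation}
H\"older's inequality gives $\EE\exp\{(2U_c+U'_c)/20\}\le3^{4nL/5}\le e^{0.88nL}$. There are $L^n\le e^{0.37nL}$ label vectors, and $\sum_{L\ge1}e^{-0.75nL}\le1$. So, with probability at least $1-e^{-t}$, the right side of \eqref{eq:basic} is at most $40nL+20t$ for all $L$ and $c$. By \eqref{eq:opt} and \eqref{eq:pyth} at the true labels, $\ell(\bar P)-\ell(P)\ge40n\hat K-40nK$. Substituting this in \eqref{eq:basic} proves \eqref{eq:hell}.

\medskip\noindent{\bf Truncation.}
Lemma~\ref{lem:mgf}(a) gives $\EE e^{A(S)/2}\le e^{P(S)}$ and $\EE e^{-A(S)/2}\le e^{-P(S)/4}$. Also $|\mathcal S_L|\le L^n4^{nL}\le e^{1.76nL}$. Hence, outside an event of probability at most $2\sum_Le^{-2.24nL}\le e^{-n}$,
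\begin{equation}\label{eq:scanevent}
P(S)/2-8nL\le A(S)\le2P(S)+8nL\qquad\text{for all }L\text{ and }S\in\mathcal S_L .
\end{equation}
Assume \eqref{eq:scanevent}. Then $\hat\theta\le2\tau$. For $x,y\in(0,\sqrt\tau)$, the set $S_{xy}=\{(i,j):V_{i,c_j}>x,\ V_{j,c_i}>y\}$ is empty or belongs to $\mathcal S_K$. Thus
\[
xy|S_{xy}|/2-8nK\le A(S_{xy})\le\hat\theta|S_{xy}|+8nK,
\]
and $xy|S_{xy}|\le64nK$ whenever $xy\ge4\hat\theta$. Integrate this inequality over all such $(x,y)$. Consider an entry $P_{ij}=uv>16\hat\theta$, where $u=V_{i,c_j}$ and $v=V_{j,c_i}$. It contributes at least the integral of $xy$ over $(u/2,u)\times(v/2,v)$, which is $\frac9{64}P_{ij}^2$. Therefore
\[
\sum_{i,j}P_{ij}^2\,\II(P_{ij}>16\hat\theta)\le456\,\tau nK .
\]
With $\theta=\min(16\hat\theta,1)\le32\tau$, inequality \eqref{eq:compare} now yields
\[
\|\hat P-P\|_F^2\le8\theta\,\HH(\bar P,P)+912\,\tau nK .
\]
Also $\|\hat P-P\|_F\le32\tau n$. Taking $t=n$ in \eqref{eq:hell} proves \eqref{eq:frob} with probability at least $1-2e^{-n}$.

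The loss never exceeds $n^2$. If $\tau>n^{-4}$, the exceptional event adds at most $2n^2e^{-n}\lesssim\min(\tau nK,\tau^2n^2)$ to the risk. If $\tau\le n^{-4}$, note that $\hat P\ne0$ requires at least four edges. The risk is then at most $\tau^2n^2+n^2(n^2\tau)^4\le2\tau^2n^2$. \qed

\subsection{Proof of Theorem~\ref{th:minimax}}

We use Assouad's method. Let $L=\min(K,\lceil n/2\rceil)\ge K/2$, and fix a set $I$ of $\lfloor n/2\rfloor$ nodes. Distribute each of $I$ and $I^c$ as evenly as possible among $L$ communities. Every community has at most $3n/L$ nodes, and at least $n/(4L)$ nodes in $I^c$. For $\omega\in\{-1,1\}^{I\times[L]}$ put
\[
V_{il}=\tfrac12\sqrt\tau(1+\varepsilon\omega_{il})\ \ (i\in I),\qquad V_{jl}=\tfrac12\sqrt\tau\ \ (j\in I^c),\qquad\varepsilon^2=\min\Big(\frac14,\frac{L}{220n\tau}\Big).
\]
The entries of $P$ lie in $[\tau/16,9\tau/16]$. Flipping $\omega_{il}$ changes the means of at most $3n/L$ independent variables, each by at most $\tau\varepsilon$. The Kullback--Leibler divergence between the two laws is at most $110n\tau\varepsilon^2/L\le1/2$, so their total variation distance is at most $1/2$.

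For $j\in I^c$ with $c_j=l$, one has $P_{ij}=\tau(1+\varepsilon\omega_{il})/4$. Under a uniform $\omega$, every estimator therefore has mean squared error $\gtrsim\tau^2\varepsilon^2$ on each entry of $I\times I^c$. Summing gives $n^2\tau^2\varepsilon^2\gtrsim\min(\tau nK,\tau^2n^2)$. \qed

\subsection{Proof of Theorem~\ref{th:poly}}

{\bf Selection.} Condition on the folds and on one matrix $Y$. The entries of $A$ in the other fold are independent with means $P_{ij}$. Use Euclidean norms on that fold. Let $Q_1$ be the selected candidate and $Q_0$ the candidate closest to $P$. Put
\[
\xi=\max_{Q\ne Q_0}|\langle A-P,Q-Q_0\rangle|/\|Q-Q_0\|,
\]
where the maximum is over candidates and is zero if empty. There are polynomially many candidates, so Hoeffding's inequality gives $\EE\xi^2\lesssim\ln n$. The selection rule implies
\[
\|Q_1-P\|^2\le\|Q_0-P\|^2+2\xi\,(\|Q_1-P\|+\|Q_0-P\|),
\]
so $\|Q_1-P\|\le\|Q_0-P\|+2\xi$. Adding the two folds,
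\[
\EE\|\tilde P-P\|_F^2\lesssim\EE\min_{\text{candidates }Q}\|Q-P\|_F^2+\ln n .
\]
The right sides of \eqref{eq:polyA} and \eqref{eq:polyB} are $\gtrsim\ln n$, and every candidate has loss at most $n^2$. It thus suffices to find, for each claimed bound, a candidate that satisfies it with probability at least $1-n^{-2}$.

The matrix $Y$ follows \eqref{eq:data} with mean $P'=P/2$. Fix $\theta\in\mathcal G\cap[\tau,2\tau)$. By \eqref{eq:compare}, for $Q\ge0$,
\begin{equation}\label{eq:cand}
\|(2Q)\wedge\theta-P\|_F^2\le16\tau\,\KL(P',Q).
\end{equation}

\noindent{\bf Proof of \eqref{eq:polyA}.}
The zero matrix gives the bound $\tau^2n^2$. For the other bound, let $\eta$ be the largest element of $\mathcal G$ not exceeding $\min P'_{ij}$, and let $\rho$ be the smallest one with $n\rho\ge\max_i\sum_jP'_{ij}$. Then $1\le\rho/\eta\le4\kappa$. The matrix $\Theta_*=\ln P'$ is feasible in (I) and has rank at most $2K$, by \eqref{eq:logrank}. The gradient of the loss at $\Theta_*$ has entries
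\[
G_{ij}=(P'_{ij}-Y_{ij})\big((P'_{ij})^{-1/2}+\rho^{-1/2}\big).
\]
The variances in each row sum to at most $4n$, and $|G_{ij}|\le2\eta^{-1/2}\le4\sqrt{n/\ln n}$. By Lemma~\ref{lem:bvh}, $\|G\|_{op}\le C_0\sqrt n$ with probability at least $1-n^{-2}$.

Let $\Delta=\Theta-\Theta_*$, where $\Theta$ is the computed solution. As in \cite{NW}, let $\Delta''$ be the compression of $\Delta$ to the kernel of $\Theta_*$, and put $\Delta'=\Delta-\Delta''$. Then $\Delta'$ has rank at most $4K$, $\|\Delta'\|_F\le\|\Delta\|_F$ and $\|\Theta_*+\Delta''\|_*=\|\Theta_*\|_*+\|\Delta''\|_*$. Therefore
\[
-\langle G,\Delta\rangle+C_0\sqrt n\,(\|\Theta_*\|_*-\|\Theta\|_*)\le2C_0\sqrt n\,\|\Delta'\|_*\le4C_0\sqrt{nK}\,\|\Delta\|_F .
\]
The first term of the loss is convex. The second has second derivative at least $\sqrt\eta/2$ on the feasible set. The Bregman divergence of the third is $\rho^{-1/2}\KL(P',Q)$. Comparing the objective at $\Theta$ and $\Theta_*$ gives
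\[
\tfrac14\sqrt\eta\,\|\Delta\|_F^2+\rho^{-1/2}\KL(P',Q)\le4C_0\sqrt{nK}\,\|\Delta\|_F+1 .
\]
Hence $\KL(P',Q)\le16C_0^2nK\sqrt{\rho/\eta}+1$, and \eqref{eq:cand} applies.

\medskip\noindent{\bf Proof of \eqref{eq:polyB}.}
By Lemma~\ref{lem:bvh}, $\|Y-P'\|_{op}\le\lambda:=C_0\sqrt{n\theta}$ with probability at least $1-n^{-2}$. In (III), the choice $r=\mathrm{rank}(P)\le K^2$ gives $\|Q-P'\|_F^2\le2r(2\lambda)^2\lesssim\tau nK^2$.

For (II), let $\delta=\sqrt{K/(n\tau)}\in[n^{-1/2},1]$. Represent $P'$ with weights at most $\sqrt\theta$, and raise all weights below $\delta\sqrt\theta$ to that value. The resulting matrix $P''$ satisfies $0\le P''_{ij}-P'_{ij}\le2\delta\theta$, so $\KL(P',P'')\le2\delta\theta n^2$. The matrix $\Theta''=\ln(P''/\theta)$ has rank at most $2K$ and entries in $[2\ln\delta,0]$. It is feasible, and $\|\Theta''\|_*\le2n\sqrt{2K}\ln(1/\delta)$. Comparing objectives,
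\[
\KL(P',Q)-\KL(P',P'')\le\langle Y-P',\Theta-\Theta''\rangle+\lambda\|\Theta''\|_*-\lambda\|\Theta\|_*+1\le2\lambda\|\Theta''\|_*+1 .
\]
Thus $\KL(P',Q)\lesssim\tau n^2\delta\ln(e/\delta)$, and \eqref{eq:cand} completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:low}}\label{sec:lowproof}

{\bf Overview.} Each node on one side of the network is strongly attached to a few groups on the other side. A community carries a weak signal only on the groups that its members seldom choose, so the signal is hidden by the noise of their other attachments. The communities do affect statistics that involve few groups. We mask this effect by adding a random number of auxiliary communities. The remaining contributions are bounded by a cumulant expansion.

\medskip\noindent{\bf Step 1: the prior.}
Let $k=\lfloor\kappa/9\rfloor$. If $D>\sqrt k$, the result follows from Theorem~\ref{th:minimax}, whose matrices belong to $\calP(K,\tau,9)$. So assume $D\le\sqrt k$. With a small absolute constant $c_0$, put
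\begin{gather*}
T=k^{10},\quad \pi=k/T,\quad q=k^{-1/2},\quad r=70,\quad B=(2T+1)^{2r+2},\quad M=T^6,\quad \lambda=c_0/D^2,\\
p=\lfloor n/(2T)\rfloor,\quad N=Tp,\quad \alpha=\sqrt{M/n},\quad \omega=T\sqrt{\lambda/(MN)},\quad \varepsilon=\sqrt{\omega/\tau}.
\end{gather*}
We choose $C_1$ after $c_0$. Then $k$ and $k/(D\ln n)$ exceed any prescribed constant, and
\[
n/4\le N\le n/2,\quad (2T+1)^rB\le K/8,\quad \alpha\le1/K,\quad \varepsilon\le1/2,\quad \omega\sqrt N\le\lambda/2,\quad \frac{\tau}{2T}\ge\frac{\ln n}n .
\]

Call the nodes in $[N]$ \emph{right} and the others \emph{left}. Divide the right nodes into $T$ groups of size $p$, and let $y(j)$ be the group of $j$. Pairs on the same side have connection probability $\tau/T$.

A \emph{type} is a pair $(s,w)\in\{-1,0,1\}^T\times\{-1,1\}^N$. A left node of this type draws a uniform sign $\zeta$ and a \emph{mask} $b\in\{0,1\}^T$, whose bits are independent with means $\pi(1+(1-q)s_y)$. It connects to the right node $j$ with probability
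\[
\mu_j(b)\big(1+\varepsilon\zeta w_j\II(s_{y(j)}=-1)\big),\qquad
\mu_j(b)=\begin{cases}\tau/2,&b_{y(j)}=1,\\ \tau/T,&b_{y(j)}=0.\end{cases}
\]

Types are stored in independent \emph{slots}, each with its own uniform $w$. There are $\lfloor K/8\rfloor$ main slots. They are always on, and have $s$ uniform in $\{-1,1\}^T$. For each nonzero $t\in\{-1,0,1\}^T$ with at most $r$ nonzero entries there are $B$ auxiliary slots with $s=t$. Each of these is on with probability $1/2$. In all there are at most $K/4$ slots. Independently, every left node picks at most one slot, each with probability $\alpha$, and takes its type. A node that picks no slot, or one that is off, has $s=0$.

As communities take the groups, the left nodes with $s=0$, and the other left nodes classified by slot and sign. All blocks have rank one, so $P\in\calP(K,\tau)$. All entries are at least $\tau/(2T)$. By Chernoff's bound, with probability at least $1-2ne^{-2k/3}$, each mask has at most $4k$ ones and each group occurs in at most $4\pi n$ masks. In that case every row sum is at most $(3/2+3k)\tau n/T$, and so $P\in\calP(K,\tau,\kappa)$.

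\medskip\noindent{\bf Step 2: reduction to a correlation bound.}
Fix a left node $i_0$, a right node $j_0$ and a main slot, whose type we denote by $(s,w)$. Consider the event that $i_0$ picks this slot, that $s_{y(j_0)}=-1$, and that the mask $b^0$ of $i_0$ has $b^0_{y(j_0)}=1$ and at most $3k$ ones. By Markov's inequality its probability is at least $\alpha q\pi/4$.

Condition on this event, on $b^0$, and on all edges within the two sides. Let $w_0$ be the sign of $i_0$. Then $P_{i_0j_0}=\frac\tau2(1+\varepsilon w_0w_{j_0})$. Among the slot variables, only the law of $s$ has changed. Its coordinates are still independent, and $|\EE s_y|\le2\pi$ when $b^0_y=0$. In particular,
\begin{equation}\label{eq:bias}
\textstyle\sum_y(\EE s_y)^2\le4k .
\end{equation}
In Steps 3--5 we prove that, under this conditioning, every scalar polynomial $g$ of degree at most $D$ in $A$ satisfies
\begin{equation}\label{eq:corr}
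|\EE[w_0w_{j_0}\,g]|\le\tfrac12(\EE g^2)^{1/2}.
\end{equation}

Assume \eqref{eq:corr} for now. Then $\EE(g-w_0w_{j_0})^2\ge3/4$, so the conditional mean squared error of $f_{i_0j_0}$ is at least $3\tau\omega/16$. Sum over the main slots and the pairs $(i_0,j_0)$. Since $\alpha\omega\ge T\sqrt\lambda/n$ and $q\pi T=\sqrt k$, the Bayes risk of $f$ is
\begin{equation}\label{eq:bayes}
\gtrsim n^2K\alpha q\pi\tau\omega\ge\tau nK\sqrt{k\lambda}\gtrsim\sqrt\kappa\,\tau nK/D .
\end{equation}

It remains to discard the event $P\notin\calP(K,\tau,\kappa)$. We may assume that the risk of $f$ at the constant matrix $\tau/2$ is at most $n^2$, since otherwise the theorem holds. Expand $f$ in the orthonormal polynomials of that product measure. There are at most $(n^2+1)^D$ of degree at most $D$, and their squares are at most $(2/\tau)^D$. Hence $\|f(A)-P\|_F^2\le n^{3D+3}$ for all $A$ and $P$. The discarded event contributes at most $2n^{3D+4}e^{-2k/3}\le e^{-k/2}$ to the Bayes risk. This is negligible in \eqref{eq:bayes}, and the theorem follows.

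\medskip\noindent{\bf Step 3: a lower bound for $\EE g^2$.}
The \emph{record} of a left node is $(b,a)$, where $a\in\{0,1\}^N$ lists its edges to right nodes. Let $\mathbb Q$ be the law of a record with $s=0$. It is a product over groups. Write $w_J=\prod_{j\in J}w_j$. After averaging over $\zeta$, a record of type $(s,w)$ has $\mathbb Q$-density
\begin{equation}\label{eq:density}
1+h_{s,w}=\prod_{y}\Big(1+(1-q)s_y\frac{b_y-\pi}{1-\pi}\Big)\sum_{\substack{J\subseteq[N]\\|J|\text{ even}}}w_J\prod_{j\in J}\varepsilon\,\II(s_{y(j)}=-1)\,\frac{a_j-\mu_j(b)}{1-\mu_j(b)} .
\end{equation}

For each group choose an orthonormal basis, containing the constant $1$, of the functions of that group's part of the record. Let $\phi$ run over the nonconstant products of these basis functions. The \emph{support} of $\phi$ is the set of groups with a nonconstant factor. Introduce indeterminates $z_\phi$, and further indeterminates $z_j$ for $j\in[N]$. Identify a centered function $h\in L^2(\mathbb Q)$ with the linear form $\sum_\phi\langle h,\phi\rangle z_\phi$. All power series below are taken modulo monomials of degree greater than $D$, so they are finite sums.

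Let $\vartheta$ consist of $w_0$ and all slot variables. Given $\vartheta$, the records of the left nodes other than $i_0$ are independent with density $1+h$. Here $h\ge-1/2$ is $\alpha$ times the sum of the functions $h_{s,w}$ of the slots that are on. The entries $A_{i_0j}$ are independent with means $\mu_j(b^0)+\sqrt{\mu_j(b^0)}\,x_j$, where
\[
x_j=\varepsilon\sqrt{\mu_j(b^0)}\,w_0w_j\II(s_{y(j)}=-1).
\]
Encode these parameters in the linear form $X=\sqrt n\,h+\sum_jx_jz_j$.

Call each of these records and entries a \emph{unit}. A monomial of $g$ involves at most $D$ units. So, for arbitrary $h$ and $x$, the mean of $g$ is a polynomial $F(X)$ of degree at most $D$ in the coefficients of $X$. Define a linear functional by $\calL(z^\gamma)=\partial^\gamma F(0)$. Taylor's formula gives $\partial^\gamma F(X)=\calL(z^\gamma e^X)$. We claim that
\begin{equation}\label{eq:bhat}
\EE[g^2\mid\vartheta]\ge\sum_\gamma\frac{\calL(z^\gamma e^X)^2}{8^{|\gamma|}\gamma!}.
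\end{equation}

Indeed, given $\vartheta$, a function $\psi$ of one record satisfies $\EE\psi^2\ge(\EE\psi)^2+\frac12\sum_\phi\langle\psi,\phi\rangle^2$, because $1+h\ge1/2$. A function of $A_{i_0j}$ satisfies $\EE\psi^2\ge(\EE\psi)^2+\frac18(\partial\EE\psi/\partial x_j)^2$. These inequalities say that certain linear maps are contractions, and so is their tensor product. Thus, if each record is allowed its own density, $\EE[g^2\mid\vartheta]$ dominates the sum of the squared mixed derivatives of the mean of $g$, with weights $8^{-\text{order}}$. The sum is over derivatives that act at most once on each unit. If $z^\gamma$ has $m$ factors $z_\phi$, then $\partial^\gamma F$ equals $n^{-m/2}\gamma!$ times a sum of at most $n^m/\gamma!$ such derivatives. Different $\gamma$ use different derivatives, so the Cauchy--Schwarz inequality proves \eqref{eq:bhat}.

We now use the auxiliary slots. For any $t\in\{-1,0,1\}^T$ let
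\[
\Phi(t)=\ln\EE_w\exp(\sqrt M\,h_{t,w}).
\]
The form $X$ is a sum of independent contributions of the slots. Let $\sigma=1$ if a given auxiliary slot with pattern $t$ is on, and $\sigma=-1$ otherwise. Its contribution $X'$ satisfies
\[
\EE e^{X'}=\frac{e^{\Phi(t)}+1}2,\qquad \EE[\sigma e^{X'}]=\frac{e^{\Phi(t)}-1}2=\tanh(\Phi(t)/2)\,\EE e^{X'} .
\]
Introduce an indeterminate $u_t$ for each auxiliary pattern. For a polynomial $G(z,u)$ define
\[
\calL'(G)=\calL\big(G\cdot\EE e^X\big)\quad\text{after the substitution}\quad u_t=\sqrt B\tanh(\Phi(t)/2).
\]
Take expectations in \eqref{eq:bhat}, and apply Bessel's inequality with the products of the signs $\sigma$. There are $\binom B{\beta_t}\ge(B/2)^{\beta_t}/\beta_t!$ ways to choose $\beta_t\le D$ slots with pattern $t$. Hence
\begin{equation}\label{eq:bessel}
\EE g^2\ge\sum_{\gamma,\beta}\frac{\calL'(z^\gamma u^\beta)^2}{8^{|\gamma|+|\beta|}\gamma!\,\beta!}.
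\end{equation}

Regard the homogeneous part $G_m$ of degree $m$ of $G$ as a symmetric tensor. Its Euclidean norm is given by $\|G_m\|^2=\sum G_{\gamma\beta}^2\,\gamma!\beta!/m!$, where $G_{\gamma\beta}$ are its coefficients. The norm
\[
\tn G=\sum_{m=0}^D(8D)^{m/2}\|G_m\|
\]
is submultiplicative, since symmetrization is a contraction. By \eqref{eq:bessel} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dual}
|\calL'(G)|\le\tn G\,(\EE g^2)^{1/2}.
\end{equation}

\noindent{\bf Step 4: a representation of the correlation.}
The contribution of the fixed main slot is $X_0=\sqrt M\,h_{s,w}+\sum_jx_jz_j$. With $\EE_w$ now averaging over $w_0$ as well, let
\[
\Psi(s)=\ln\EE_we^{X_0},\qquad\Gamma(s)=e^{-\Psi(s)}\,\EE_w[w_0w_{j_0}e^{X_0}].
\]
By independence of the slots,
\begin{equation}\label{eq:numerator}
\EE[w_0w_{j_0}\,g]=\calL\big(\EE[w_0w_{j_0}e^X]\big)=\calL'\Big(\frac{\EE_s[\Gamma e^{\Psi}]}{\EE_se^{\Psi}}\Big).
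\end{equation}

The support of a monomial in the $z_\phi$ is the union of the supports of its factors. Write $\Phi(s)=\Phi^{\le}(s)+\Phi^{>}(s)$, where $\Phi^{\le}$ collects the monomials supported on at most $r$ groups. Let $s_U$ equal $s$ on $U$ and zero elsewhere. Then $h_{s_U,w}$ is the conditional $\mathbb Q$-expectation of $h_{s,w}$ given the groups in $U$. So $\Phi(s_U)$ collects the monomials of $\Phi(s)$ supported in $U$, and M\"obius inversion gives
\[
\Phi^{\le}(s)=\sum_{|U|\le r}\ \sum_{\emptyset\ne U'\subseteq U}(-1)^{|U\setminus U'|}\,\Phi(s_{U'}).
\]
This sum has at most $(2T+1)^r$ terms, and each $s_{U'}$ is an auxiliary pattern. Define $\Omega(s)$ by replacing each $\Phi(t)$ in it with $2\operatorname{artanh}(u_t/\sqrt B)$. The substitution in $\calL'$ turns $\Omega$ back into $\Phi^{\le}$. Thus \eqref{eq:numerator} remains true with $\Psi$ replaced by
\[
\tilde\Psi=\Omega+\Phi^{>}+(\Psi-\Phi).
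\]

Let $s'$ be an independent copy of $s$, and put $\delta=(100\sqrt{8D})^{-1}$. None of $\Omega$, $\Phi^{>}$, $\Psi-\Phi$ and $\Gamma$ has a constant term. In Step 5 we show that each of them, denoted by $G$, satisfies
\begin{equation}\label{eq:kernel}
\big\|\langle G_m(s),G_m(s')\rangle\big\|_{L^D}\le\delta^{2m},\qquad1\le m\le D .
\end{equation}
For a product of such homogeneous parts of total degree at most $D$, H\"older's inequality then gives
\[
\Big\|\EE_s\prod_iG^{(i)}_{m_i}(s)\Big\|^2\le\EE_{s,s'}\prod_i\big\langle G^{(i)}_{m_i}(s),G^{(i)}_{m_i}(s')\big\rangle\le\delta^{2\sum_im_i}.
\]
Since $\sum_{m\ge1}(8D)^{m/2}\delta^m=1/99$, expanding the exponential yields
\[
\tn{\EE_se^{\tilde\Psi}-1}\le e^{3/99}-1,\qquad\tn{\EE_s[\Gamma e^{\tilde\Psi}]}\le e^{3/99}/99 .
\]
By submultiplicativity, the quotient $\EE_s[\Gamma e^{\tilde\Psi}]/\EE_se^{\tilde\Psi}$ has norm less than $1/2$. Together with \eqref{eq:dual} and \eqref{eq:numerator}, this proves \eqref{eq:corr}.

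\medskip\noindent{\bf Step 5: proof of \eqref{eq:kernel}.}
For $\Omega$ we have directly $\|\Omega_m(s)\|\le2(2T+1)^rB^{-m/2}\le T^{-m}\le\delta^m$.

For the other three series write $X_0=\sum_Jw_Jv_J(s)$. Here $J$ runs over the even subsets of $[N]$ and the pairs $\{0,j\}$. Let $Y(J)$ be the set of groups met by $J$, and put $\pi'=(1-q)^2\pi/(1-\pi)\le2\pi$. Under $\mathbb Q$, the variables $a_j-\mu_j(b)$ are independent and centered given $b$. Hence $v_J(s)$ and $v_{J'}(s')$ are orthogonal for $J\ne J'$. For nonempty $J\subseteq[N]$, formula \eqref{eq:density} gives
\begin{equation}\label{eq:inner}
\langle v_J(s),v_J(s')\rangle=M\omega^{|J|}\prod_{y\in Y(J)}\rho_y\prod_{y\notin Y(J)}(1+\pi's_ys'_y),
\end{equation}
with factors $\rho_y=\rho_y(J,s,s')$ satisfying
\[
0\le\rho_y\le\pi q^2+\frac1{(1-\pi)(T-1)}\le\frac3T .
\]
The two terms come from $b_y=1$ and $b_y=0$, where $\mu_j/(1-\mu_j)$ is at most $\tau$ and $\tau/(T-1)$, respectively. For $J=\{0,j\}$ the inner product lies in $[0,\omega]$. Accordingly, define
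\[
\wt(J)=M\omega^{|J|}(3/T)^{|Y(J)|}\quad(\emptyset\neq J\subseteq[N]),\qquad\wt(\{0,j\})=\omega .
\]

In terms of joint cumulants,
\[
\Psi_m(s)=\frac1{m!}\sum_{J_1,\dots,J_m}\operatorname{cum}(w_{J_1},\dots,w_{J_m})\,v_{J_1}(s)\otimes\dots\otimes v_{J_m}(s).
\]
The tensor $\Phi_m$ consists of the terms in which no set contains $0$. The tensor $\Gamma_m$ has the same form as $\Psi_m$, with $w_0w_{j_0}$ as an extra argument of the cumulant. We call $\{0,j_0\}$ the \emph{root}.

Apart from the term $\Psi_1=v_\emptyset$, a cumulant vanishes unless the sets are nonempty and, together with the root if present, form a connected hypergraph with all degrees even. This follows from independence and symmetry of the signs. Call such sequences \emph{admissible}. By the formula for cumulants as sums over partitions, each coefficient $|\operatorname{cum}|/m!$ is at most $(m+1)^{m+1}/m!\le16^m$.

Fix an admissible sequence $\mathbf J$. Let $Y=\bigcup_iY(J_i)$ and $\nu=\frac12\sum_i|J_i|$, so that $|Y|\le2\nu$. Let $m'$ be the number of sets that do not contain $0$, and put
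\begin{equation}\label{eq:R}
\psi_y=(1+\pi's_ys'_y)^{m'}-1,\qquad R_l=\sum_{U\subseteq[T]\setminus Y,\ |U|\ge l}\ \prod_{y\in U}\psi_y .
\end{equation}
By \eqref{eq:inner} and $(1+\pi')^D\le2$, the inner product of $\bigotimes_iv_{J_i}(s)$ and $\bigotimes_iv_{J_i}(s')$ equals $IR_0$, where $0\le I\le2^{|Y|}\prod_i\wt(J_i)$.

For $\Phi^{>}$, view $\bigotimes_iv_{J_i}(s)$ as a function of $m$ records. It is a product over groups. The factor of a group in $Y$ is centered. The factor of any other group $y$ is $1$ plus a centered function, and these centered functions for $s$ and $s'$ have inner product $\psi_y$. Keeping only supports larger than $r$ therefore replaces $R_0$ by $R_{(r+1-|Y|)_+}$. It changes only a function of the masks, so distinct sequences remain orthogonal.

In the same way, the exceptional term gives $\langle\Phi_1^{>}(s),\Phi_1^{>}(s')\rangle=MR_{r+1}$, with $Y=\emptyset$ and $m'=1$. By Lemma~\ref{lem:mask}, its $L^D$ norm is at most $21Mk^{-r}=21/T\le\delta^2$.

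In all other cases, let $\chi(\mathbf J)=1/T$ if there is no root and all the sets lie in one group, and $\chi(\mathbf J)=1$ otherwise. Sequences of the first kind occur only in $\Phi^{>}$, where Lemma~\ref{lem:mask} supplies a factor $k^{-r}\le1/T$. Lemmas~\ref{lem:mask} and~\ref{lem:count} thus bound the left side of \eqref{eq:kernel} by
\[
21\cdot256^m\sum_{\mathbf J}16^{\nu}\chi(\mathbf J)\prod_i\wt(J_i)\le42\,(256\cdot832\,D\lambda)^m .
\]
Since $\lambda=c_0/D^2$, this is at most $\delta^{2m}$ when $c_0$ is small enough. \qed

\subsection{Supplementary statements and their proofs}

\begin{lem}\label{lem:mgf}
{\rm(a)} Under \eqref{eq:data}, every real matrix $G$ satisfies
\[
\EE\exp\Big(\frac12\sum_{i,j}G_{ij}A_{ij}\Big)\le\exp\Big(\frac12\sum_{i,j}P_{ij}(e^{G_{ij}}-1)\Big).
\]
{\rm(b)} If $S$ is a sum of independent Bernoulli variables, then $\EE e^{\kl(S,\EE S)/2}\le3$.
\end{lem}

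\begin{proof}
A Bernoulli variable with mean $\mu$ has moment generating function at most $\exp(\mu(e^x-1))$. For (a), apply the Cauchy--Schwarz inequality to the parts $i\le j$ and $i>j$, and then use independence. For (b), Chernoff's bound on each tail gives $\PP\{\kl(S,\EE S)>x\}\le2e^{-x}$. So the expectation is at most $1+\int_0^\infty e^{-x/2}dx=3$.
\end{proof}

The next statement is a special case of \cite[Corollary 3.12 and Remark 3.13]{BvH}.

\begin{lem}\label{lem:bvh}
Let $G$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent and centered. If $\max_i\sum_j\EE G_{ij}^2\le\sigma^2$ and $|G_{ij}|\le b$, then $\|G\|_{op}\le C(\sigma+b\sqrt{\ln n})$ with probability at least $1-n^{-2}$.
\end{lem}

The last two lemmas use the notation of Section~\ref{sec:lowproof}.

\begin{lem}\label{lem:mask}
For $Y\subseteq[T]$, $m'\le D$ and $0\le l\le r+1$, the sum in \eqref{eq:R} satisfies $\|R_l\|_{L^D}\le21\cdot2^{|Y|}k^{-l}$.
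\end{lem}

\begin{proof}
Put $x=m'\pi'\le2k^{-8}$. Then $|\psi_y-xs_ys'_y|\le x^2$ and $|\psi_y|\le2x$. Suppose first that $|\langle s,s'\rangle|\le k^7$. For complex $\xi$ with $|\xi|=k$, the inequality $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$ gives
\[
\Big|\prod_{y\notin Y}(1+\xi\psi_y)\Big|\le\exp\big\{kx(k^7+|Y|)+kTx^2+2k^2Tx^2\big\}\le10\cdot2^{|Y|}.
\]
By Cauchy's estimate, the coefficient of $\xi^d$ has modulus at most $10\cdot2^{|Y|}k^{-d}$. Summing over $d\ge l$ gives $|R_l|\le20\cdot2^{|Y|}k^{-l}$.

By \eqref{eq:bias} and Hoeffding's inequality, $\PP\{|\langle s,s'\rangle|>k^7\}\le2e^{-k^4/8}$. In all cases $|R_l|\le e^{2xT}\le e^{4k^2}$. Since $D\le k$, this event adds at most $2e^{4k^2-k^3/8}\le k^{-r-1}$ to the norm.
\end{proof}

\begin{lem}\label{lem:count}
Let $1\le m\le D$ and $832D\lambda\le1/2$. With or without the root, the sum over admissible sequences of length $m$ satisfies
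\[
\sum_{\mathbf J}16^{\nu}\chi(\mathbf J)\prod_{i=1}^m\wt(J_i)\le2\,(832D\lambda)^m .
\]
\end{lem}

\begin{proof}
Define symmetric matrices indexed by $\{0,\dots,N\}$. Let $W^{\rm in}_{jj'}=3\lambda/p$ if $j,j'\in[N]$ are in the same group. Let $W^{\rm out}_{jj'}=9\lambda/N$ and $W^{\rm out}_{0j}=\omega$ for $j,j'\in[N]$. All other entries are zero. Put $W=W^{\rm in}+W^{\rm out}$. Since $M\omega^2=T^2\lambda/N$, every pair has $\wt(\{j,j'\})\le W_{jj'}$. Moreover,
\[
\|W^{\rm in}\|_{op}=3\lambda,\qquad\|W^{\rm in}\|_*=3T\lambda,\qquad\|W^{\rm out}\|_*\le9\lambda+2\omega\sqrt N\le10\lambda .
\]
Consequently, for $l\ge1$,
\begin{equation}\label{eq:walks}
(W^l)_{0j_0}\le(13\lambda)^l,\qquad\Tr\,W^l\le T(13\lambda)^l,\qquad\Tr\,W^l-\Tr(W^{\rm in})^l\le l(13\lambda)^l .
\end{equation}

Suppose that all the sets are pairs, so $\nu=m$. By Euler's theorem, $\mathbf J$ is a reordering of the steps of a closed walk or, in the rooted case, of a walk from $0$ to $j_0$. The three bounds in \eqref{eq:walks} cover, in turn, rooted walks, closed walks inside one group, and all other closed walks. The factor $T$ in the second bound is cancelled by $\chi$. So the sum of $\chi\prod_i\wt(J_i)$ over these sequences is at most $(m+1)!\,(13\lambda)^m\le(52D\lambda)^m$.

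Now fix sizes $|J_i|=2d_i$ with some $d_i\ge2$. Let $d_+$ be the sum of those $d_i$ that are at least $2$. Order each $J_i$ in any of $(2d_i)!$ ways, and cut it into $d_i$ oriented edges. For $j,j'\in[N]$ we have $W_{jj'}\ge M\omega^2/T^2$. Hence a set of size $2d\ge4$ satisfies
\[
\wt(J)\le M\omega^{2d}\le M^{1-d}T^{2d}\prod_{\text{edges}}W_{jj'}\le T^{-d}\prod_{\text{edges}}W_{jj'} .
\]
The resulting multigraph, with the root if present, has even degrees and at most $1+\sum_i(d_i-1)\le d_+$ components. Choose an Euler circuit in each component. The sequence of $\nu$ oriented edges is determined by the cyclic orders of the edge labels along the circuits, the orientations of the edges, and the vertices visited. There are at most $(\nu+1)!\,2^\nu$ choices for the first two. For each choice, the sum of $\prod W_{jj'}$ over the vertices is at most $T^{d_+}(13\lambda)^\nu$, by \eqref{eq:walks}. The powers of $T$ cancel. So the sequences with a given $\nu>m$ have total weight at most
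\[
\sum_{d_1+\dots+d_m=\nu}\frac{(\nu+1)!\,(26\lambda)^\nu}{\prod_i(2d_i)!}\le(\nu+1)\,m^\nu(26\lambda)^\nu\le(52D\lambda)^\nu .
\]
Multiplying by $16^\nu$ and summing over $\nu\ge m$ proves the lemma.
\end{proof}

\end{document}
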